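\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\sz}{\mathsf{size}}
\newcommand{\sldstretch}{\textsc{SLD-Stretch}}
\newcommand{\sldskel}{\textsc{SLD-Skeleton}}

\title{Parallel Single-Linkage Dendrograms in Logarithmic Depth\\
with Optimal Work for Every Tree and Every Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

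\begin{abstract}
The single-linkage dendrogram (SLD) of an edge-weighted tree $T$ records how the vertices of $T$ coalesce as its edges are added from lightest to heaviest. For a tree on $n$ vertices whose SLD has height $h$, two incomparable results are known. A parallel algorithm of Dhulipala, Dong, Gowda and Gu takes $O(n\log h)$ work and $O(\log^2 n\log^2 h)$ depth. A sequential algorithm of Berendsohn is optimal for each fixed tree, but its bound does not depend on $h$.

We give a deterministic algorithm in the binary-forking model with $O(\log n)$ depth and $O(n+\log N(T,h))$ work, where $N(T,h)$ is the number of dendrograms of height $h$ that $T$ can have. For every $T$ and $h$, both bounds are optimal among comparison-based algorithms, even those designed for that one tree and height. The work bound is at most each of the two earlier bounds, and on some inputs it is smaller than both by a factor of $\Theta(\log n)$. In particular, we obtain $O(n\log h)$ work and $O(\log n)$ depth, which answers a question of Dhulipala et al. We also show that their question about linear work for pre-sorted edges is equivalent to the open problem of stable parallel integer sorting in linear work.
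\end{abstract}

\section{Introduction}

Single-linkage clustering builds a hierarchy on a set of objects by repeatedly uniting the two closest clusters. The hierarchy depends only on a minimum spanning tree of the objects~\cite{GR69}, so the core task is the following. We are given an edge-weighted tree $T$ on $n$ vertices. Starting from singleton clusters, we take the edges in increasing order of weight, and each edge unites the clusters of its two endpoints. The binary tree that describes these unions is the \defn{single-linkage dendrogram (SLD)} of $T$.

Sorting the edges and running Union-Find computes the SLD in $O(n\log n)$ time. Wang et al.~\cite{WYGS21} matched this bound with a randomized algorithm of polylogarithmic depth. Since the SLD of a star sorts its edges, nothing better is possible in the worst case. However, two later results show that many inputs are easier.

The first result adapts to the output. Dhulipala, Dong, Gowda and Gu~\cite{DDGG24} gave a deterministic algorithm with $O(n\log h)$ work and $O(\log^2 n\log^2 h)$ depth in the binary-forking model, where $h$ is the height of the SLD. They showed that for each $h$, \emph{some} input needs $\Omega(n\log h)$ work. They asked whether $O(n\log h)$ work can be combined with $O(\log n)$ depth, and whether linear work and polylogarithmic depth suffice when the edges are pre-sorted.

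The second result adapts to the input tree. Let $N(T)$ be the number of different SLDs that $T$ has over all choices of weights. Berendsohn~\cite{Ber26} gave a sequential algorithm that runs in $O(n+\log N(T))$ time, which is optimal for \emph{every} tree in the worst case over the weights. Neither result implies the other. A path always takes linear time, however tall its SLD is, while a complete binary tree has $\log N(T)=\Theta(n\log n)$ and yet has SLDs of logarithmic height.

It is natural to ask for one algorithm that is optimal for every tree and every height at once, and that also has optimal depth. We give such an algorithm. Let $N(T,h)$ be the number of SLDs of $T$ whose height is exactly $h$. Our algorithm is deterministic, is not told $h$, and runs in
\[
O\bigl(n+\log N(T,h)\bigr)\ \text{work}\qquad\text{and}\qquad O(\log n)\ \text{depth}.
\]
No comparison-based algorithm can improve either bound for any pair $(T,h)$. Since $N(T,h)\le\min\{h^{n-1},N(T)\}$, the work bound implies both earlier ones, and it is new even sequentially. For example, if $T$ consists of about $\sqrt n$ paths of length about $\sqrt n$ joined at a common vertex and $h\approx2\sqrt n$, then both earlier bounds are $\Theta(n\log n)$ and ours is $O(n)$.

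The analysis rests on a structural fact. Any reordering of the edges along a vertical path of an SLD that keeps the clusters connected yields another SLD of the same tree. This may change the height, but we show that insisting on exactly the same height loses only a factor of $2^{O(n)}$ in the number of reorderings. The algorithm cuts $T$ into pieces of polylogarithmic size and solves them independently. What remains is to merge short sorted lists along disjoint vertical paths, and we charge this merge to the reorderings of those paths.

Our contributions are:
\begin{itemize}
\item A rearrangement lemma that bounds $N(T,h)$ from below in terms of any single SLD of height $h$ (Section~\ref{sec:structure}).
\item \sldskel, a deterministic algorithm with $O(n+\log N(T,h))$ work and $O(\log n)$ depth (Theorem~\ref{thm:main}), and a matching lower bound for every $T$ and $h$ (Lemma~\ref{lem:lb}).
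\item A proof that computing the SLD from pre-sorted edges and stably sorting $n$ integers from $[n]$ reduce to each other in linear work and logarithmic depth (Theorem~\ref{thm:sorted}). This gives $O(n\log\log n)$ work and polylogarithmic depth for pre-sorted edges. We do not obtain linear work with polylogarithmic depth in this setting.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

\myparagraph{Notation}
The input is a tree $T=(V,E)$ with $n=|V|\ge2$. It is given by adjacency arrays in which the two copies of each edge point to each other. Weights are accessed only by comparisons, and ties are broken by edge index. We write $e<f$ if $e$ is lighter than $f$. Logarithms are in base $2$, $[m]=\{1,\dots,m\}$, and $\lambda=\lceil\log n\rceil$. We often use the inequality $x^r/r!\le4^x$, which holds for all real $x\ge0$ and integers $r\ge0$.

\myparagraph{Model}
As in~\cite{DDGG24}, we use the binary-forking model of Blelloch et al.~\cite{BFGS20}. Asynchronous threads share a memory of $O(\log n)$-bit words. Besides the usual RAM instructions, a thread can fork one child, allocate a block of memory, and perform a test-and-set. The \defn{work} is the number of instructions executed, and the \defn{depth} is the length of the longest chain of dependent instructions. A parallel loop of size $m$ has depth $\Theta(\log m)$. Our algorithms use no random bits, and our bounds hold under every schedule.

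\subsection{Parallel Primitives}

Prefix sums and the merging of two sorted arrays take $O(m)$ work and $O(\log m)$ depth on $m$ items~\cite{BGS10}. For constants $c,\varepsilon>0$, radix sort stably sorts $m$ integers from $[m^c]$ in $O(m)$ work and $O(m^\varepsilon)$ depth. A rooted tree on $m$ nodes can be preprocessed in $O(m)$ work and $O(\log m)$ time on a CRCW PRAM so that the $i$-th ancestor of any node can be found in constant time~\cite{BV94}. In our model, this \defn{level-ancestor} preprocessing has depth $O(\log^2m)$.

We also need deterministic versions of two primitives for which~\cite{BFGS20} gives optimal randomized algorithms. Appendix~\ref{app:prims} derives them from known tools.

\begin{lemma}\label{lem:prims}
In the binary-forking model, one can deterministically
(a) rank a set of linked lists with $m$ nodes in total in $O(m)$ work and $O(\log m)$ depth, and
(b) sort $m$ keys by comparisons in $O(m\log m)$ work and $O(\log m)$ depth.
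\end{lemma}

By part (a) and the Euler tour technique~\cite{TV85}, linear work and logarithmic depth suffice to root a tree and to compute depths, subtree sizes, preorder numbers and a \defn{heavy-path decomposition}. In the latter, each non-leaf continues the path of a child with the largest subtree. Every heavy path then ends at a leaf, and the path from any node to the root meets $O(\log n)$ heavy paths.

\subsection{Single-Linkage Clustering}

The \defn{cluster} $C(e)$ of an edge $e$ is the vertex set of the component that contains $e$ in the forest of all edges $f\le e$. The cluster of a vertex $v$ is $\{v\}$. The SLD $D=D(T)$ is the rooted binary tree with leaves $V$ and internal nodes $E$ in which the parent of a node is the lightest edge with exactly one endpoint in its cluster. The leaves below a node are the vertices of its cluster, and weights increase towards the root. The task is to output the parent of every node.

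The \defn{spine} of a vertex is the sequence of its proper ancestors in $D$, from lightest to heaviest. We write $d_D(x,y)$ for the distance in $D$, and $\hgt(x)$ for the height of a node, where leaves have height $0$. The height of the root is $h$. We use three elementary facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The lowest common ancestor (LCA) of two vertices in $D$ is the heaviest edge on the path between them in $T$.
\item[(b)] A rooted binary tree with leaves $V$ and internal nodes $E$ is the SLD of $T$ for some weights if and only if each edge has one endpoint below each of its two children.
\item[(c)] Let $T'$ be a tree on a nonempty set $W\subseteq V$ whose edges are identified with distinct edges of $T$ and have the same weights. Suppose that the heaviest edge between any two vertices of $W$ is the same in $T'$ as in $T$. Then $D(T')$ is the \defn{restriction} of $D$ to $W$: it consists of $W$ and the LCAs of pairs in $W$, with the ancestor relation of $D$. In particular, distances in $D(T')$ are at most those in $D$.
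\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two vertices become connected when the heaviest edge between them is added.
(b) The condition is clearly necessary. If it holds, choose weights that increase towards the root. By induction, each edge unites exactly the leaf sets of its two children.
(c) By (a), each pair in $W$ has the same LCA in $D(T')$ and in the restriction. These LCAs determine the set of leaves below each node, and hence the tree.
\end{proof}

Part (c) applies in particular when $T'$ is a subtree of $T$. We discuss earlier work in more detail in Appendix~\ref{app:related}.

\section{Rearranging Dendrograms}\label{sec:structure}

In this section we fix the weights, and hence $D$ and $h$. We bound two quantities attached to $D$ by $O(n+\log N(T,h))$. Apart from linear terms, all the work of our algorithm will be charged to these two quantities.

\subsection{Reordering Segments}

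\begin{definition}[Segment]\label{def:segment}
A \defn{segment} $S=(e_0;e_1,\dots,e_m)$ consists of a node $e_0$ of $D$, which may be a leaf, and its $m$ nearest proper ancestors in increasing order. We call $e_0$ the \defn{base} and $e_1,\dots,e_m$ the edges of $S$. Segments are \defn{disjoint} if they have no edge in common.

Let $A_0=e_0$, and for $i\ge1$ let $A_i$ be the child of $e_i$ other than $e_{i-1}$. We identify these nodes with their clusters. The edge $e_i$ joins $A_i$ to $A_{\pi(i)}$ for a unique $\pi(i)<i$. An order of the edges of $S$ is \defn{valid} if $e_{\pi(i)}$ precedes $e_i$ whenever $\pi(i)>0$. We write $\ext(S)$ for the number of valid orders.
\end{definition}

To \defn{rearrange} $S$ according to a valid order, stack its edges above the base in that order. Each $e_i$ keeps the subtree at $A_i$ as its other child, and the last edge takes the place of $e_m$. By Lemma~\ref{lem:basic}(b), the result is again an SLD of $T$. The top of the segment has the same cluster as before, and so does every node that is not an edge of $S$. Disjoint segments can therefore be rearranged independently, and different choices of orders give different SLDs.

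To control the height, let $\sigma(e)$ be the smaller of the heights of the two children of $e$. Let each internal node continue the path of a child of maximum height. This partitions $D$ into \defn{long paths}, each ending at a leaf. The other child of $e$ is the top of a long path with exactly $\sigma(e)$ internal nodes, and different edges give different paths. Hence
\begin{equation}\label{eq:sigma}
\sum_{e\in E}\sigma(e)\le n.
\end{equation}

\begin{lemma}[Rearrangement]\label{lem:rearrange}
For every family $\mathcal S$ of disjoint segments of $D$,
\[
\sum_{S\in\mathcal S}\log\ext(S)\le\log N(T,h)+8n .
\]
\end{lemma}
\begin{proof}
We cut each segment into shorter segments, called windows, whose rearrangement does not change the height. We then show that the cuts lose few orders.

Consider $S=(e_0;e_1,\dots,e_m)$, and let $I_j=\{i\in[m]:2^j\le i<2^{j+1}\}$ for $0\le j\le\log m$. Call $i\in I_j$ \emph{tall} if $\hgt(A_i)\ge2^j$, and let $t_j$ be the number of tall indices in $I_j$. Since $\hgt(e_{i-1})\ge i-1\ge2^j-1$, a tall index has $\sigma(e_i)\ge2^j-1$. Thus
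\begin{equation}\label{eq:tall}
\sum_j t_j2^j\le\sum_{i=1}^m\bigl(\sigma(e_i)+1\bigr).
\end{equation}
Make each tall index a window by itself, and make each maximal run of non-tall indices within one $I_j$ a window. Then $I_j$ has at most $2t_j+1$ windows. The window with indices $a,\dots,b$ is the segment $(e_{a-1};e_a,\dots,e_b)$.

In a non-tall window, $\hgt(A_i)\le2^j-1\le\hgt(e_{a-1})$ for all $a\le i\le b$. So in every rearrangement of the window, its $p$-th edge has height $\hgt(e_{a-1})+p$. The top of the window keeps its height, and so do all nodes outside the window. A tall window has only one order. We may thus rearrange all windows of all segments, one after another, without changing $h$. This gives
\[
\prod_{\text{windows }U}\ext(U)\le N(T,h).
\]

A valid order of $S$ is determined by the following data.
\begin{enumerate}
\item[(1)] For each $j$, the positions of the edges of $I_j$ among the edges of $I_0\cup\dots\cup I_j$. There are at most $\prod_j2^{2^{j+1}}\le2^{4m}$ possibilities.
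\item[(2)] For each $j$, the sequence of windows to which the edges of $I_j$ belong, read in the given order. There are at most $(2t_j+1)^{2^j}\le4^{t_j2^j}$ possibilities for each $j$.
\item[(3)] The order induced on each window, which is valid for that window.
\end{enumerate}
With~\eqref{eq:tall}, this yields
\[
\log\ext(S)\le\sum_{U\text{ window of }S}\log\ext(U)+4m+2\sum_{i=1}^m\bigl(\sigma(e_i)+1\bigr).
\]
The segments are disjoint, so summing over $\mathcal S$ and using~\eqref{eq:sigma} proves the lemma.
\end{proof}

\subsection{The Stretch of a Dendrogram}

The second quantity measures how far each edge lies above its endpoints.

\begin{definition}[Stretch]
The \defn{stretch} of the weighted tree $T$ is
\[
\Psi(T)=\sum_{e=(u,v)\in E}\bigl(\log d_D(u,e)+\log d_D(v,e)\bigr).
\]
\end{definition}

By Lemma~\ref{lem:basic}(c), the stretches of edge-disjoint subtrees of $T$ sum to at most $\Psi(T)$. The next proof starts with a volume argument from the literature on sorting under partial information~\cite{CFJJM13,HRR25}.

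\begin{lemma}\label{lem:stretch}
$\Psi(T)\le2\log N(T,h)+O(n)$.
\end{lemma}
\begin{proof}
View each long path with $m\ge1$ internal nodes as a segment $S$ based at its leaf. Put $\alpha_i=\hgt(A_i)$, so that $\alpha_0=0$ and $\alpha_i=\sigma(e_i)$ for $i\ge1$.

Choose reals $x_i\in(\pi(i),i)$ for $i\in[m]$. If $\pi(i)>0$ then $x_{\pi(i)}<\pi(i)<x_i$, so ordering the edges by these reals gives a valid order. The choices form a box of volume $\prod_i(i-\pi(i))$ inside $[0,m]^m$, and each order accounts for volume at most $m^m/m!\le4^m$. Hence
\begin{equation}\label{eq:volume}
\sum_{i=1}^m\log\bigl(i-\pi(i)\bigr)\le\log\ext(S)+2m.
\end{equation}

The endpoint of $e_i$ in $A_i$ is at distance at most $\alpha_i+1\le2^{\alpha_i}$ from $e_i$. Its endpoint in $A_j$, where $j=\pi(i)$, is at distance at most $\alpha_j+1+(i-j)\le(\alpha_j+2)(i-j)$. If exactly $r$ indices $i$ have $\pi(i)=j$, then their values $i-j$ are distinct positive integers, so
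\[
(\alpha_j+2)^{r}\le4^{\alpha_j+2}\,r!\le4^{\alpha_j+2}\prod_{i:\,\pi(i)=j}(i-j).
\]
The edges of $S$ therefore contribute at most
\[
\sum_{i=1}^m\alpha_i+2\sum_{j=0}^m(\alpha_j+2)+2\sum_{i=1}^m\log\bigl(i-\pi(i)\bigr)
\]
to $\Psi(T)$. Sum this over the long paths, and apply~\eqref{eq:sigma}, \eqref{eq:volume} and Lemma~\ref{lem:rearrange}.
\end{proof}

\section{An Optimal Algorithm}\label{sec:algorithm}

We now work towards our main theorem. Its bounds match the following lower bound, which we prove in Appendix~\ref{app:lb}.

\begin{lemma}\label{lem:lb}
Fix any tree $T$ and any $h$ with $N(T,h)\ge1$. Every comparison-based algorithm that computes the SLD for all weightings of $T$ with output height $h$ needs $\Omega(n+\log N(T,h))$ work on some such weighting, and needs $\Omega(\log n)$ depth. The work bound also holds in expectation for randomized algorithms that are always correct.
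\end{lemma}

We first give two simpler algorithms. One has optimal depth but too much work, and the other has optimal work but too much depth. We then give a merging routine, and finally combine the three.

\subsection{A Sub-optimal Algorithm with Low Depth}

\begin{lemma}\label{lem:lowdepth}
The SLD can be computed in $O(n\log^2n)$ work and $O(\log n)$ depth.
\end{lemma}
\begin{proof}
Root $T$. Let $\up(v)$ be the edge from $v$ to its parent in $T$, or $\infty$ if $v$ is the root. Let $\tp(e)$ be the vertex of $C(e)$ nearest to the root. Then $\tp(e)=v$ if and only if $v\in C(e)$ and $e<\up(v)$. So the edges with $\tp(e)=v$ are exactly the edges that precede $\up(v)$ on the spine of $v$. Once the edges are sorted by $\tp$ and then by weight, we obtain all parents by linking each vertex $v$, its group of edges in order, and $\up(v)$.

The vertex $\tp(e)$ is the lower endpoint of the nearest edge heavier than $e$ on the path from $e$ to the root. If there is no such edge, it is the root. Store each heavy path of $T$ in an array that holds $\up(v)$ for its vertices $v$, with a balanced tree of maxima over the array. The path from $e$ to the root consists of $O(\log n)$ array intervals, which we list in $O(\log n)$ steps. We search these intervals in parallel, in $O(\log n)$ steps each, and keep the lowest heavier edge found.
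\end{proof}

\subsection{A Stretch-Sensitive Algorithm}

Algorithm~\ref{alg:stretch} removes a constant fraction of the vertices, recurses, and puts them back. Vertices are removed by the rake and compress rules of~\cite{DDGG24}, in which a vertex of degree two is merged along its lighter edge. The point of our version is the reinsertion step. It searches a spine from both ends, which lets us pay for the search with the drop in stretch.

\begin{algorithm}[t]
\caption{$\sldstretch(T)$}\label{alg:stretch}
\DontPrintSemicolon
If $T$ has one vertex, return it.\;
Two-color $T$, and let $I$ be the larger color class among the vertices of degree at most $2$.\;
For $v\in I$, let $e_v=(v,u_v)$ be the lightest edge at $v$, and let $f_v$ be its other edge, if any.\;
Form $T'$ by contracting each $e_v$, merging $v$ into $u_v$.\;
$D'\gets\sldstretch(T')$. Preprocess $D'$ for level ancestors.\;
For all $v\in I$ in parallel, find the highest edge $z_v<e_v$ on the spine of $u_v$ in $D'$, with $z_v=u_v$ if there is none.\label{line:search}\;
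Group the edges $e_v$ by $z_v$ using radix sort, and sort each group by weight.\label{line:group}\;
Insert each group, in order, directly above its node $z_v$, and make each $v\in I$ a child of $e_v$.\;
\end{algorithm}

\begin{lemma}\label{lem:stretchalg}
On a tree $T$ with $m$ vertices, \sldstretch{} computes the SLD in $O(m+\Psi(T))$ work and $O(\sqrt m)$ depth.
\end{lemma}
\begin{proof}
At least half of the vertices have degree at most $2$, so $I$ is an independent set of size at least $m/4$. In particular $u_v\notin I$, and the edges $e_v$ and $f_v$ for $v\in I$ are all distinct.

A path between two vertices outside $I$ that passes through $v\in I$ uses both $e_v$ and $f_v$. In $T'$ it still uses the heavier edge $f_v$. By Lemma~\ref{lem:basic}(c), $D'$ is the restriction of $D$ to $V\setminus I$. In $D$, the parent of $v\in I$ is $e_v$, and $e_v$ is an ancestor of $u_v$. So $D$ arises from $D'$ by inserting each $e_v$ into the spine of $u_v$ according to its weight, as the algorithm does.

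For the work, let $a_v=d_D(u_v,e_v)$ and $b_v=d_D(e_v,f_v)$, with $b_v=\infty$ if $v$ has degree one. Put $c_v=\min\{a_v,b_v\}$. We claim that Lines~\ref{line:search} and~\ref{line:group} take $O(m+\sum_{v\in I}\log c_v)$ work.

For Line~\ref{line:search}, let $y_1<\dots<y_L$ be the spine of $u_v$ in $D'$, cut off at $y_L=f_v$ if $f_v$ exists. (The edge $f_v$ is incident to $u_v$ in $T'$, so it is on this spine.) Any $y_i$ can be accessed in constant time. Suppose that $p$ of these edges are lighter than $e_v$. Then $p+1\le a_v$ and $L-p\le b_v$. We alternate the steps of two doubling searches, one from each end, and finish with a binary search as soon as one of them brackets $e_v$. This takes $O(1+\log c_v)$ steps.

For Line~\ref{line:group}, consider a group of $g$ edges. They are consecutive ancestors of their common node $z$ in $D$. Each $u_v$ is $z$ or lies below $z$, and each $f_v$ lies above the whole group. So the $j$-th lightest edge of the group has $c_v\ge\min\{j,g+1-j\}$. The sum of $\log c_v$ over the group is thus at least $\log(\lceil g/2\rceil!\,\lfloor g/2\rfloor!)=g\log g-O(g)$, which pays for sorting it. This proves the claim.

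Now compare $\Psi(T')$ with $\Psi(T)$ term by term. If $v\in I$ has degree one, the term $\log a_v=\log c_v$ disappears. If $v$ has degree two, the terms $\log a_v$ and $\log d_D(v,f_v)=\log(1+b_v)$ disappear. They are replaced by
\[
\log d_{D'}(u_v,f_v)\le\log(a_v+b_v)\le1+\log\max\{a_v,b_v\},
\]
for a net drop of at least $\log c_v-1$. No other term increases. Hence
\[
\sum_{v\in I}\log c_v\le\Psi(T)-\Psi(T')+m .
\]
All other steps take $O(m)$ work, including building the adjacency arrays of $T'$ by radix sort. The tree sizes decrease geometrically and the stretch terms telescope, so the total work is $O(m+\Psi(T))$. A level of the recursion with $m'$ vertices has depth $O(\sqrt{m'})$, and these depths sum to $O(\sqrt m)$.
\end{proof}

\subsection{Merging Short Lists}

A \defn{chunk} is a nonempty sorted array of at most $\lambda$ keys. Its first and last keys are its \defn{ends}. Given a set of chunks with distinct keys, call a total order of all the keys \defn{admissible} if it agrees with the sorted order on each chunk and on the set of all ends. We will merge the chunks at a cost governed by the number of admissible orders. We begin with a standard sampling step.

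\begin{lemma}\label{lem:blocks}
Given $K$ nonempty sorted arrays with $m\le n$ keys in total, in $O(m)$ work and $O(\log n)$ depth we can cut all of them at a common sequence of splitters so that there are at most $1+m/(K\lambda)$ blocks, each with at most $2K\lambda$ keys.
\end{lemma}
\begin{proof}
Sample every $\lambda$-th key of each array and sort the at most $m/\lambda$ samples. Take every $K$-th sample as a splitter, and locate each splitter in each array by binary search. There are at most $m/\lambda$ searches. A block contains at most $K$ samples, and an array with $p$ samples in the block contributes fewer than $(p+1)\lambda$ keys to it.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that $k$ chunks with at most $n$ keys in total have $Q$ admissible orders. Then they can be merged in $O(k\lambda+\log Q)$ work and $O(\log n)$ depth.
\end{lemma}
\begin{proof}
Sort the $q\le2k$ ends. Let $a_i\le b_i$ be the ranks of the ends of chunk $i$ among all ends, let $\delta_i=b_i-a_i+1$, and let $\ell_i$ be the length of the chunk. We first merge the chunks in $O(k\lambda+\sum_i\ell_i\log\delta_i)$ work, and then bound this sum.

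Let $K_j=2^{2^j}$. The \emph{class} of chunk $i$ is the least $j\ge0$ with $\delta_i\le K_j$, so that $\log K_j\le1+2\log\delta_i$. There are $O(\log\log n)$ classes. Two chunks of class $j$ whose values $a_i$ are congruent modulo $K_j$ have disjoint key ranges. We sort the chunks by the triple (class, residue, $a_i$) and concatenate those with the same class and residue. Class $j$ then consists of $K\le K_j$ sorted arrays.

We merge these arrays, for all classes in parallel, by applying Lemma~\ref{lem:blocks} and treating the blocks independently. If $K\ge\lambda$, a block has at most $2K^2$ keys and we sort it. If $K<\lambda$, we merge its $K$ parts in $\lceil\log K\rceil$ rounds of pairwise merges, in depth $O(\log^2\lambda)$. In both cases the work is $O(\log K_j)$ per key.

One sorted array per class remains. Apply Lemma~\ref{lem:blocks} to these arrays. In each block, start with the highest class and merge in the lower classes one at a time, in decreasing order. A key of class $j$ takes part in at most $j+1\le\log K_j$ merges, and the depth within a block is $O(\log^2\lambda)$. The total work is as claimed, and the total depth is $O(\log n)$.

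It remains to bound $\sum_i\ell_i\log\delta_i$. The ends contribute $O(k\lambda)$ to it. Let $r_i$ be the number of other keys in chunk $i$, and let $r=\sum_ir_i$. In the products below, $i$ ranges over the chunks with $r_i>0$, which satisfy $\delta_i\le2(b_i-a_i)$. Place each end on the real line at its rank, and place the other keys of chunk $i$ in increasing order anywhere in $(a_i,b_i)$. These placements form a subset of $[0,q]^r$ of volume
\[
\prod_i\frac{(b_i-a_i)^{r_i}}{r_i!}\ \ge\ \lambda^{-r}\prod_i(b_i-a_i)^{r_i}.
\]
Almost every placement induces an admissible order, and each order accounts for volume at most $q^r/r!$. Therefore
\[
\prod_i(b_i-a_i)^{r_i}\le Q\,\frac{(q\lambda)^r}{r!}\le Q\cdot4^{q\lambda}.
\]
Since $r\le k\lambda$, we obtain $\sum_i\ell_i\log\delta_i\le\log Q+O(k\lambda)$.
\end{proof}

\subsection{Optimal Algorithm via a Skeleton}

Let $s=\lambda^2$. We use a variant of the tree decomposition of Gazit, Miller and Teng~\cite{GMT88}.

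\begin{lemma}\label{lem:pieces}
In $O(n)$ work and $O(\log n)$ depth, we can choose a set $W$ of $O(n/s)$ vertices, called \defn{terminals}, and partition the edges of $T$ into $O(n/s)$ subtrees, called \defn{pieces}. Each piece has at most $2s$ edges and contains one or two terminals, and every vertex that lies in two pieces is a terminal.
\end{lemma}
\begin{proof}
Root $T$, let $\sz(v)$ be the number of vertices in the subtree of $v$, and put $\phi(v)=\lfloor(\sz(v)-1)/s\rfloor$. The terminals are the root and all $v$ with $\phi(v)>0$ that have no child $c$ with $\phi(c)=\phi(v)$.

The excess $\phi(v)-\sum_c\phi(c)$, where $c$ ranges over the children of $v$, is a nonnegative integer, and the excesses sum to at most $n/s$. In the subtree formed by the vertices with $\phi>0$, every leaf has positive excess, so this subtree has at most $n/s$ branching vertices. A non-root terminal is such a branching vertex or has positive excess. Thus $|W|\le1+2n/s$.

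For a terminal $t$ and a child $c$ of $t$, form a \emph{bridge} from the edge $(t,c)$ and all edges reached by descending from $c$ without going past a terminal. If $\phi(c)=0$, the bridge has $\sz(c)\le s$ edges and $t$ is its only terminal. Otherwise, a unique path with constant $\phi$ descends from $c$ to a terminal $b$, and all subtrees hanging off this path above $b$ have $\phi=0$. The bridge then has the two terminals $t$ and $b$, and $\sz(c)-\sz(b)+1\le s$ edges.

Each of the $|W|-1$ bridges with two terminals is a piece. For each terminal, lay out its other bridges consecutively, and unite those whose starting offsets have the same quotient by $s$. This gives at most $|W|+n/s$ further pieces, each with at most $2s$ edges.

Identify each edge with its lower endpoint. A bridge is then one or two intervals in preorder, and $b$ is the first terminal in preorder from $c$ onwards. So prefix sums suffice to copy each piece into its own array and number its vertices. Radix sort builds its adjacency arrays in depth $O(\sqrt s)=O(\log n)$.
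\end{proof}

\myparagraph{The skeleton}
For a piece $X$ with two terminals, let $\mu_X$ be the heaviest edge on the path between them. The \defn{skeleton} $T'$ is the tree on $W$ in which these two terminals are joined by the edge $\mu_X$, for each such $X$. By Lemma~\ref{lem:basic}(c), $D'=D(T')$ is the restriction of $D$ to $W$.

Call a node of $D$ \defn{open} if its cluster contains a terminal. Let $x$ be a node of $D(X)$, for a piece $X$. If the cluster of $x$ in $D(X)$ contains no terminal, then all edges of $T$ that touch this cluster belong to $X$. So $x$ has the same cluster and the same parent in $D$ as in $D(X)$. Otherwise $x$ is open. Thus only the spines of the terminals need further work, as in the merge framework of~\cite{DDGG24}.

We split the open edges of $X$ into at most four sorted \defn{lists}. If $X$ has one terminal, its spine in $D(X)$ is the only list. If $X$ has two terminals, then $\mu_X$ is their LCA in $D(X)$. The lists are then the part of each terminal's spine below $\mu_X$, the single edge $\mu_X$, and the proper ancestors of $\mu_X$ in $D(X)$. Each list has an \defn{anchor}, a terminal whose spine contains the whole list.

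\myparagraph{The segments}
Decompose $D'$ into heavy paths. For a terminal $t$, let $g_t$ be the parent in $D'$ of the top of the heavy path that ends at $t$, or $\infty$ if that path contains the root. Let $S_t$ be the segment of $D$ with base $t$ whose edges are those lighter than $g_t$ on the spine of $t$.

Every open edge $e$ lies in exactly one $S_t$. Indeed, let $z$ be the LCA of the terminals in $C(e)$, which is a node of $D'$. Then $e\in S_t$ if and only if $t\in C(e)$ and $e<g_t$, that is, if and only if $z$ is on the heavy path of $t$.

We can find the segment of each open edge without knowing $D$. Consider a list with anchor $t_1$, and let $t_1,t_2,\dots$ be the terminals whose heavy paths are met on the way from $t_1$ to the root of $D'$. An edge $e$ of the list lies in $S_{t_j}$ for the least $j$ with $e<g_{t_j}$. So $O(\log n)$ binary searches cut the list into parts that each lie in one segment. Algorithm~\ref{alg:main} cuts these parts into chunks and merges them.

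\begin{algorithm}[t]
\caption{$\sldskel(T)$}\label{alg:main}
\DontPrintSemicolon
Compute the terminals and pieces (Lemma~\ref{lem:pieces}).\label{line:pieces}\;
For all pieces $X$ in parallel, compute $D(X)$ with \sldstretch.\label{line:solve}\;
Output the parents of the nodes that are not open, and extract the lists of each piece.\label{line:lists}\;
Compute the SLD $D'$ of the skeleton (Lemma~\ref{lem:lowdepth}) and its heavy paths.\label{line:skeleton}\;
Cut each list at the segment boundaries. Cut each part into as few chunks as possible.\label{line:cut}\;
Give each edge $e\in S_t$ the key $(t,e)$, ordered by the index of $t$ and then by weight. Merge all chunks (Lemma~\ref{lem:merge}).\label{line:merge}\;
For all terminals $t$ in parallel, link $t$, the edges of $S_t$ in sorted order, and $g_t$ (unless $g_t=\infty$).\label{line:link}\;
\end{algorithm}

The next lemma connects the cost of the merge with Lemma~\ref{lem:rearrange}.

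\begin{lemma}\label{lem:admissible}
The chunks in Line~\ref{line:merge} have at most $\prod_{t\in W}\ext(S_t)$ admissible orders.
\end{lemma}
\begin{proof}
Each chunk lies in one segment, and the ends keep their sorted order. So an admissible order lists the segments one after another, in a fixed order. It suffices to show that it induces a valid order on each $S_t=(t;e_1,\dots,e_m)$. Let $j=\pi(i)>0$, and let $X$ be the piece that contains $e_i$. We show that $e_j$ precedes $e_i$.

Suppose first that $e_j\in X$. If $X$ has two terminals, its two lists below $\mu_X$ lie below different children of $\mu_X$ in $D$, so at most one of them meets $S_t$. Any other two lists of $X$ have disjoint weight ranges, and so do any two chunks of one list. Hence the chunks of $X$ in $S_t$ have disjoint weight ranges. An admissible order therefore keeps the edges of $X$ in $S_t$ sorted, and $e_j<e_i$.

Now suppose that $e_j$ lies in a piece $Y\ne X$. Both $e_j$ and $e_i$ have an endpoint in the connected set $A_j$. The path from $e_j$ to $e_i$ thus changes pieces at a vertex of $A_j$, and this vertex is a terminal. The other child of $e_j$ contains the terminal $t$. So $e_j$ is the LCA of two terminals, and hence is a node of $D'$. This means that $e_j=\mu_Y$, which is a chunk by itself and therefore an end.

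Let $f$ be the first edge of the chunk that contains $e_i$. The piece $X$ is connected, touches $A_j$, and does not contain $e_j$. So $e_j$ separates $X$ from $t$ in $T$. Since $f\in X$ and $t\in C(f)$, we get $e_j<f$. Both edges are ends, so $e_j$ precedes $f$ in every admissible order. Finally, $f$ equals or precedes $e_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Given a weighted tree $T$ on $n$ vertices whose SLD has height $h$, \sldskel{} deterministically computes the SLD in $O(n+\log N(T,h))$ work and $O(\log n)$ depth in the binary-forking model. In particular, its work is $O(n\log(h+1))$.
\end{theorem}
\begin{proof}
Line~\ref{line:lists} outputs the correct parent of every node that is not open. Every open node is a terminal or an edge of exactly one $S_t$. The sequence $t$, $S_t$, $g_t$ consists of consecutive ancestors in $D$, so Line~\ref{line:link} outputs the remaining parents correctly.

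\myparagraph{Work Analysis}
Lines~\ref{line:pieces} and~\ref{line:link} take $O(n)$ work. So does Line~\ref{line:lists}, using an Euler tour of each $D(X)$. By Lemmas~\ref{lem:stretchalg} and~\ref{lem:stretch}, the work of Line~\ref{line:solve} is
\[
O\Bigl(n+\sum_X\Psi(X)\Bigr)=O\bigl(n+\Psi(T)\bigr)=O\bigl(n+\log N(T,h)\bigr).
\]
The skeleton has $O(n/\lambda^2)$ vertices, so Line~\ref{line:skeleton} takes $O(n)$ work, including a sort to build its adjacency arrays. Line~\ref{line:cut} performs $O(\lambda)$ binary searches in each of $O(n/\lambda^2)$ lists, which is $O(n)$ work. It produces $O(n/\lambda)$ parts, and hence $k=O(n/\lambda)$ chunks. By Lemmas~\ref{lem:merge}, \ref{lem:admissible} and~\ref{lem:rearrange}, the work of Line~\ref{line:merge} is
\[
O\Bigl(k\lambda+\sum_{t\in W}\log\ext(S_t)\Bigr)=O\bigl(n+\log N(T,h)\bigr).
\]
The last claim of the theorem follows from $N(T,h)\le h^{n-1}$ (Lemma~\ref{lem:count}).

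\myparagraph{Depth Analysis}
In Line~\ref{line:solve}, each piece has depth $O(\sqrt s)=O(\log n)$. In Line~\ref{line:cut}, each list collects its $O(\log n)$ boundaries sequentially and then searches for them in parallel. The remaining lines have depth $O(\log n)$ by Lemmas~\ref{lem:prims}, \ref{lem:lowdepth}, \ref{lem:merge} and~\ref{lem:pieces}.
\end{proof}

The rearrangements in the proof of Lemma~\ref{lem:rearrange} preserve the number of nodes of each height, and $N(T,h)$ enters the analysis only through that lemma. So the algorithm remains optimal against algorithms that know $T$ and all of these numbers.

\section{Pre-Sorted Edges}\label{sec:sorted}

If the edges are given in sorted order, the SLD can be computed sequentially in linear time~\cite{DLW14}. We show that the only obstacle to doing this in parallel is integer sorting.

\begin{theorem}\label{thm:sorted}
Each of the following problems reduces to $O(1)$ instances of size $O(n)$ of the other, deterministically and with $O(n)$ additional work and $O(\log n)$ depth.
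\begin{enumerate}
\item[(1)] Compute the SLD of a tree on the vertex set $[n]$, given as an array of edges sorted by weight.
\item[(2)] Stably sort $n$ integers from $[n]$.
\end{enumerate}
\end{theorem}
\begin{proof}
To solve (1), build the adjacency arrays with one integer sort and run \sldskel. Only Lines~\ref{line:solve} and~\ref{line:merge} can take more than linear work. We replace Line~\ref{line:merge} by two stable sorts, first by rank and then by the terminal $t$.

For Line~\ref{line:solve}, stably sort the input array by piece. Each piece is now an instance of (1) with $m\le2s+1$ vertices. We apply the same reduction once more inside each piece, and this time use radix sort for the integer sorts. The pieces of a piece have $O(\log^2m)$ edges, and we solve each of them with the sequential linear-time algorithm of~\cite{DLW14}. A piece thus takes $O(m)$ work and $O(\sqrt m)=O(\log n)$ depth.

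To solve (2) on keys $k_1,\dots,k_n$, build a tree on the vertices $x_1,\dots,x_n$ and $c_1,\dots,c_n$. In increasing order of weight, its edges are $e_i=(x_i,c_{k_i})$ for $i=1,\dots,n$, followed by $(c_j,c_{j+1})$ for $j=1,\dots,n-1$. In the SLD, the parent of $e_i$ is $e_{i'}$ for the least $i'>i$ with $k_{i'}=k_i$, if there is such an index. Otherwise $e_i$ has no parent among $e_1,\dots,e_n$. We obtain one linked list per key, in input order. List ranking and a prefix sum over the list lengths give the stable order.
\end{proof}

Bhatt et al.~\cite{BDHPRS91} sort $n$ polynomially bounded integers deterministically in $O(n\log\log n)$ work and $O(\log n)$ time on a CRCW PRAM, using $O(n^{1+\varepsilon})$ space. Problem (1) can therefore be solved in $O(n\log\log n)$ work and polylogarithmic depth. With radix sort, it can be solved in $O(n)$ work and $O(n^\varepsilon)$ depth.

Linear work with polylogarithmic depth for (1) would give the same bounds for (2), which is a long-standing open problem (see, e.g.,~\cite{GJ26}). Supplying adjacency arrays with the input does not remove this obstacle. The randomized \emph{unstable} sort of Rajasekaran and Reif~\cite{RR89} builds them in linear work and polylogarithmic depth, so we would still obtain a randomized stable sort with these bounds. We know of no such sort.

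\section{Conclusion}

We have determined the comparison-based complexity of computing a single-linkage dendrogram for every input tree and every output height. The work is $\Theta(n+\log N(T,h))$, and a deterministic algorithm attains it with the optimal depth $\Theta(\log n)$. For pre-sorted edges, the problem has the same complexity as stable integer sorting.

Our results are theoretical, and we have not implemented the algorithms. The sort in Lemma~\ref{lem:prims}(b) uses the AKS network and has very large constants. Replacing it by the sort of Cole and Ramachandran~\cite{CR17} keeps the work bound and gives depth $O(\log n\log\log n)$. We leave open whether the per-input bound $O(n+\Psi(T))$ of Lemma~\ref{lem:stretchalg} can also be achieved in logarithmic depth.

\appendix

\section{Related Work}\label{app:related}

\myparagraph{Sequential Algorithms}
The SLD is also known as the Cartesian tree of an edge-weighted tree. Demaine et al.~\cite{DLW14} compute it in linear time after sorting, and Dean and Mohan~\cite{DM13} compute it in $O(n\log\ell)$ time for a tree with $\ell$ leaves. Berendsohn~\cite{Ber26} obtains $O(n+\log N(T))$ time from a data structure for decremental tree minima. His algorithm is universally optimal in the sense of Haeupler et al.~\cite{HHRTT24}, and it extends to general graphs, which we do not consider. His lower bound also counts linear extensions of a tree order. What Lemma~\ref{lem:rearrange} adds is control of the output height.

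\myparagraph{Parallel Algorithms}
Shun and Blelloch~\cite{SB14} handle paths in linear work and polylogarithmic depth. For general trees, Wang et al.~\cite{WYGS21} obtain $O(n\log n)$ expected work and $O(\log^2n\log\log n)$ depth with high probability. The GPU algorithm of Sao et al.~\cite{SPL24} takes $O(n\log n)$ work. Like \sldstretch, it contracts the tree and then reinserts the contracted edges along chains of the dendrogram.

The closest work is that of Dhulipala et al.~\cite{DDGG24}. Besides their $O(n\log h)$-work algorithm of polylogarithmic depth, they give one with $O(n\log h)$ work and $O(h\log n)$ depth, and one with $O(n\log n)$ work and $O(\log^2n)$ depth. We use their contraction rule and their observation that gluing trees together affects only the spines of the shared vertices. De Man et al.~\cite{DDG25} study how to maintain an SLD under updates.

\myparagraph{Sorting Under Partial Information}
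Cardinal et al.~\cite{CFJJM13} and van der Hoog et al.~\cite{HRR25} bound sums of logarithms of interval lengths by the logarithm of a number of linear extensions. Inequality~\eqref{eq:volume} is an instance of their bound, and the last part of the proof of Lemma~\ref{lem:merge} adapts the volume argument of~\cite{HRR25} to chunks. The algorithm of~\cite{HRR25} also inserts elements by finger search.

\section{Lower Bound}\label{app:lb}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
Choose one weighting for each of the $N(T,h)$ dendrograms. Fix a sequential schedule of the algorithm, and fix its random bits if it has any. Its comparisons form a binary decision tree in which the chosen weightings reach distinct leaves. The average depth of these leaves is at least $\log N(T,h)$. Averaging over the random bits, some weighting needs at least this many comparisons in expectation. Writing the output takes $\Omega(n)$ work. A computation of depth $d$ in the binary-forking model executes at most $2^{d+1}$ instructions, so $d=\Omega(\log n)$.
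\end{proof}

The last lemma compares our bound with the two earlier ones.

\begin{lemma}\label{lem:count}
We always have $N(T,h)\le\min\{h^{n-1},N(T)\}$. For infinitely many $n$, there are $T$ and $h$ with $N(T,h)\ge1$ such that $\log N(T,h)=O(n)$, while $n\log h$ and $\log N(T)$ are both $\Omega(n\log n)$.
\end{lemma}
\begin{proof}
Clearly $N(T,h)\le N(T)$. Now grow $T$ one leaf at a time, in a fixed order. When a leaf is attached to $u$ by an edge $e$, Lemma~\ref{lem:basic}(c) shows that the new SLD is determined by the previous one and the position of $e$ on the spine of $u$. This position lies in $[h]$, so $N(T,h)\le h^{n-1}$.

For the second claim, join $k$ paths of $k$ edges each at a common end vertex $c$, so that $n=k^2+1$. Let $h=2k-1$. This height occurs when the edges at $c$ are the heaviest and the other weights increase along each path. If instead all weights increase away from $c$, then every interleaving of the $k$ paths gives a different SLD. Hence $N(T)\ge(k^2)!/(k!)^k=2^{\Omega(n\log n)}$.

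In an SLD of height $h$, the spine of $c$ has at most $h$ edges, so there are at most $n^h$ choices for it. Deleting these edges from $T$ leaves a set of paths, whose SLDs are the subtrees hanging off the spine. A path with $p$ edges has at most $4^p$ SLDs, since they correspond to binary trees with $p$ internal nodes. Thus $N(T,h)\le n^h4^n=2^{O(n)}$.
\end{proof}

\section{Deterministic List Ranking and Sorting}\label{app:prims}

Both parts of Lemma~\ref{lem:prims} avoid global barriers by using test-and-set, a technique from~\cite{BFGS20} that is also used for circuits in~\cite{GJS21}. Consider a computation made of constant-time \emph{tasks}, each of which waits for a bounded number of messages and then sends a bounded number of messages. Give each task a mailbox. For a task with two inputs, each sender writes its message and then applies test-and-set to a flag in the mailbox. The sender that finds the flag already set runs the task. A small tree of flags handles more inputs, and a thread forks when it has several messages to send.

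The work is then proportional to the number of tasks. The depth is proportional to the longest chain of dependent tasks, plus $O(\log m)$ to start the computation and to detect its end with a balanced tree of flags.

\begin{proof}[Proof of Lemma~\ref{lem:prims}(a)]
Make the lists doubly linked. We shorten them in rounds, where a list with a single node drops out. Each round has three steps.
\begin{enumerate}
\item[(1)] Starting from the node indices, apply two steps of deterministic coin tossing~\cite{CV86}. In one step, a node replaces its color by the position and value of the lowest bit in which that color differs from its successor's. The last node of a list uses position $0$, and positions are found by lookup in a table of size $O(m)$. After two steps there are $O(\log\log m)$ colors, and adjacent nodes have different colors.
\item[(2)] A node \emph{survives} if it is the first of its list, or if it has two neighbors and both have larger colors.
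\item[(3)] Each survivor sends a token forward. The token collects the non-survivors up to the next survivor or the end of the list, and records their distances from the sender. A reply tells the sender its new successor and the distance to it.
\end{enumerate}
Along a run of non-survivors the colors rise and then fall, so a token travels $O(\log\log m)$ steps. A list with $p\ge2$ nodes has at most $\lceil p/2\rceil\le2p/3$ survivors.

Each node performs $O(1)$ tasks in each round in which it takes part. A survivor allocates and clears its mailboxes for the next round before it sends its token or its reply, and includes their address in these messages. So no barrier is needed between rounds. After $O(\log\log m)$ rounds, at most $m/\log m$ nodes remain. The work so far is $O(m)$, and the longest chain of tasks has length $O((\log\log m)^2)$. Each node signals the final tree of flags once: when it is collected, when it drops out, or when it completes the last round.

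We compact the remaining nodes and rank them by pointer jumping, adding up the recorded distances. On doubly linked lists, step $j$ of pointer jumping exchanges messages only between nodes that are $2^j$ positions apart. It is therefore a computation of the above kind, as observed in~\cite{BFGS20}, and it takes $O(m)$ work and $O(\log m)$ depth. Finally, each node that knows its rank passes ranks to the nodes it collected, forking a thread for each. This takes $O(m)$ work and $(\log\log m)^{O(1)}$ further depth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prims}(b)]
We use three known results.
\begin{enumerate}
\item[(1)] There are sorting networks of depth $O(\log p)$ on $p$ inputs~\cite{AKS83,Pat90}. When built from explicit expanders, they can be generated in $O(\log p)$ space (see~\cite{Jer11} for a detailed treatment of uniformity).
\item[(2)] A logarithmic-space computation can be simulated deterministically in the binary-forking model with polynomial work and logarithmic depth~\cite[Section~2]{BFGS20}.
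\item[(3)] Columnsort~\cite{Lei85} sorts $m$ keys, padded to $O(m)$ keys, in four rounds. Each round sorts disjoint groups of $O(m^{2/3})$ keys, and the rounds are separated by fixed permutations given by index arithmetic.
\end{enumerate}
Applying (2) to all bits of the description in (1) in parallel, we can construct the wiring of the network on $p$ inputs in $O(p^c)$ work and $O(\log p)$ depth, for some constant $c\ge1$. Nesting (3) a constant number of times reduces sorting $m$ keys to $O(1)$ rounds of sorting groups of $p=O(m^{1/c})$ keys. We construct the network for this $p$ in $O(m)$ work and run it on every group, with one task per comparator. Each round takes $O(m\log m)$ work, including clearing the mailboxes, and has depth $O(\log m)$.
\end{proof}

\end{document}
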